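\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Pc}{\mathcal P}

\title{The number of waveforms needed to measure\\ a wideband delay--scale channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine asymptotically how many probing waveforms are needed to
recover a wideband spreading function, or reflectivity density, with known
delay--scale support $S$ at bandwidth $\Omega$. The threshold is
$\mu(S)\Omega$, where $\mu$ is right Haar measure on the affine group. Above
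the threshold the optimal condition number stays bounded. Below it, the
optimal condition number for $n$ waveforms is $\exp(\Theta(\Omega^2/n))$. In
contrast, one Schwartz function suffices for uniqueness, for all compact
supports at once.
\end{abstract}

\section{Introduction}\label{sec:intro}

A signal that is reflected by a moving object returns delayed and dilated. If
the signal occupies a narrow band and the object is slow, then the dilation is
well approximated by a frequency shift. In sonar, underwater communications
and wideband radar this approximation fails. The received signal is then
modelled as a superposition of delayed and dilated copies of the transmitted
one, weighted by the wideband spreading function of the channel \cite{Wei94}.
In radar this weight is called the reflectivity density of the scene. To
measure it, one transmits known waveforms and records the echo of each. Since
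the scene has to remain unchanged meanwhile, one wants to use as few waveforms
as possible.

For narrowband channels the corresponding question goes back to Kailath
\cite{Kai62} and Bello \cite{Bel69}, and it was answered in \cite{KP06,PW06}.
A single waveform allows stable recovery if the delay--Doppler support has
area below one, and it does not if that area exceeds one. With several
transmitters, the areas of the supports add up at each receiver \cite{Pfa08}.

For wideband channels, Naparst \cite{Nap91} reconstructed the reflectivity
density from the echoes of a whole orthonormal basis of waveforms. His formula
was extended to frames in \cite{RPF00,DMT03}, and to measurements with noise
and clutter in \cite{YX06}. The exact formulas in these papers use infinitely
many waveforms. To our knowledge, it has not been determined whether finitely
many suffice when the delays and dilations are confined to a bounded region,
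nor what replaces the area criterion of Kailath and Bello.

In this paper, we answer both questions. We show that the number of waveforms
needed for well conditioned recovery grows linearly with the bandwidth, and
that the constant of proportionality is the Haar measure of the support. With
fewer waveforms the problem is exponentially ill conditioned, however they are
designed, and we find the order of the exponent for every number of waveforms.
It follows that no fixed finite family gives more than logarithmic stability.
Nevertheless, a single waveform determines every compactly supported spreading
function uniquely.

Our results are asymptotic in the bandwidth. They do not cover numbers of
waveforms that agree with the threshold to leading order, and we do not
optimize the dependence of the constants on the shape of the support.

Some of our tools come from the narrowband theory. The waveforms are weighted
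delta trains as in \cite{PW06}, placed here on the logarithmic frequency axis.
We use modulations to move several spectra into disjoint positions so that
their measures add, as is done for subchannels in \cite{Pfa08}. The lower
bounds rest on a count of dimensions, as do those in \cite{KP06,PW06,Pfa08}.
Two features are specific to the wideband case. The local sampling rate
changes by an unbounded factor across the band, and the count has to be
confined to a finite range of scales with an exponentially small error.

We fix notation in Section~\ref{sec:prelim} and state Theorems~\ref{thm:main}
and~\ref{thm:fixed} in Section~\ref{sec:results}.
Sections~\ref{sec:part1}, \ref{sec:part2} and~\ref{sec:fixed} contain the
proofs. The dimension count is carried out in the appendix.

\section{Preliminaries and Notation}\label{sec:prelim}

The Fourier transform is $\widehat f(\omega)=\int f(t)e^{-2\pi i\omega t}dt$,
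and the \emph{spectrum} of $f$ is the support of $\widehat f$. Unlabelled
norms are $L^2$ norms, and tuples of functions carry the norm of the
orthogonal direct sum. We write $\Sc(\R)$ for the Schwartz class and
$\Sc'(\R)$ for the tempered distributions.

For $(a,b)\in\R^2$, the \emph{delay--scale operator}
$$
U(a,b)f(t)=e^{-a/2}f\big(e^{-a}(t-b)\big)
$$
is unitary on $L^2(\R)$. In these coordinates, Lebesgue measure
$d\mu=da\,db$ is right Haar measure on the affine group. The \emph{wideband
channel} with \emph{spreading function} $\eta$ is
$$
H_\eta=\iint\eta(a,b)\,U(a,b)\,da\,db .
$$
We set
$$
k_\eta(a,\omega)=\int\eta(a,b)e^{-2\pi ib\omega}\,db,\qquad
\|\eta\|_\Omega^2=\int_{\R}\int_{-\Omega}^{\Omega}
|k_\eta(a,\omega)|^2\,d\omega\,da .
$$
Then $\|k_\eta\|=\|\eta\|$, and
$\widehat{H_\eta f}(\omega)=\int k_\eta(a,\omega)e^{a/2}\widehat f(e^a\omega)\,da$.
Thus $\|\eta\|_\Omega$ measures the part of the channel that a receiver of
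bandwidth $\Omega$ can see.

It is convenient to use logarithmic frequency. For $\sigma\in\{+,-\}$ let
$$
F^\sigma(u)=e^{u/2}\widehat f(\sigma e^u),\qquad
Y^\sigma(u)=e^{u/2}\widehat{H_\eta f}(\sigma e^u),\qquad u\in\R .
$$
The input--output relation becomes
\begin{equation}\label{eq:io}
Y^\sigma(u)=\int k_\eta(a,\sigma e^u)\,F^\sigma(u+a)\,da .
\end{equation}
If $\eta\in C_c^\infty(\R^2)$, then $H_\eta$ acts on $\Sc'(\R)$, and
(\ref{eq:io}) extends to all $f\in\Sc'(\R)$ by weak-$*$ continuity, with
$F^\sigma$ a distribution on $\R$. Whenever $H_\eta f\in L^2(\R)$, we have
$\|H_\eta f\|^2=\|Y^+\|^2+\|Y^-\|^2$.

If $f$ is an absolutely convergent sum of tones with nonzero frequencies, then
$\widehat{H_\eta f}\in L^1(\R)$ for every compactly supported $\eta\in L^2$.
In this case (\ref{eq:io}) holds almost everywhere, and $H_\eta f\in L^2(\R)$
exactly if $Y^\pm\in L^2(\R)$.

Throughout, $S\subset\R^2$ is a \emph{Jordan domain}, that is, a bounded set
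with boundary of measure zero, and $\mu(S)>0$. The space $L^2(S)$ consists of
the functions in $L^2(\R^2)$ that vanish off $S$. It contains
$C_c^\infty(S^\circ)$ as a dense subspace, where $S^\circ$ is the interior of
$S$. Since $U(a+a_0,b)=U(a,b)U(a_0,0)$, translating $S$ in the variable $a$
amounts to dilating the waveforms. We may therefore assume that
$$
S\subseteq[0,\alpha)\times[-\beta,\beta].
$$

\section{Statement of Results}\label{sec:results}

Fix $\theta\in(0,1)$. The spreading functions that have a definite portion of
their energy within the bandwidth $\Omega$ form the set
$$
\Kc_\Omega=\big\{\eta\in L^2(S):\ \|\eta\|_\Omega\ge\theta\|\eta\|\big\}.
$$
The value of $\theta$ will only affect constants.

\begin{definition}\label{def:kappa}
A family of waveforms $\bm f=(f_1,\dots,f_n)\in\Sc'(\R)^n$ is
\emph{admissible} if the map
$$
\Phi\eta=(H_\eta f_1,\dots,H_\eta f_n),\qquad\eta\in C_c^\infty(S^\circ),
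$$
extends to a bounded operator $\Phi:L^2(S)\to L^2(\R)^n$. The \emph{optimal
condition number} $\kappa(n,\Omega)$ is the infimum of $B/A$ over all
admissible families of $n$ waveforms and all $A,B>0$ with
$$
\|\Phi\eta\|\le B\|\eta\|\quad(\eta\in L^2(S)),\qquad
\|\Phi\eta\|\ge A\|\eta\|\quad(\eta\in\Kc_\Omega).
$$
\end{definition}

As in the narrowband case, one has to allow waveforms of infinite energy.
Indeed, $\Phi$ is compact if $\bm f\in L^2(\R)^n$, whereas $\Kc_\Omega$
contains an infinite dimensional subspace once $\Omega$ is large.

\begin{theorem}\label{thm:main}
Let $S$ be a Jordan domain with $\mu(S)>0$, and let $\theta,\delta\in(0,1)$.
There are $c,C,\Omega_0>0$ such that the following holds for all
$\Omega\ge\Omega_0$.
\begin{enumerate}
\item If $n\ge(1+\delta)\,\mu(S)\,\Omega$, then $\kappa(n,\Omega)\le C$.
\item If $1\le n\le(1-\delta)\,\mu(S)\,\Omega$, then
$$
e^{c\,\Omega^2/n}\le\kappa(n,\Omega)\le e^{C\,\Omega^2/n}.
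$$
\end{enumerate}
\end{theorem}

Both upper bounds are attained by explicit bounded waveforms. Each of them is
a sum of tones whose frequencies form a geometric progression. For small $a$,
the dilation $e^a$ shifts a tone of frequency $\Omega$ by about $a\Omega$. So
the threshold $\mu(S)\Omega$ can be read as the delay--Doppler area of the
channel at the top of the band.

Our second result concerns waveforms that do not depend on $\Omega$. For an
admissible family we define the modulus of stability
$$
\Xi(\varepsilon)=\sup\big\{\|\eta\|:\ \eta\in L^2(S),\
\|\partial_b\eta\|\le1,\ \|\Phi\eta\|\le\varepsilon\big\},
$$
where $\partial_b\eta$ is the distributional derivative on $\R^2$.

\begin{theorem}\label{thm:fixed}
\leavevmode
\begin{enumerate}
\item There is $f\in\Sc(\R)$ such that $\eta\mapsto H_\eta f$ is injective on
the space of all compactly supported $\eta\in L^2(\R^2)$.
\item Every admissible finite family satisfies
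$\Xi(\varepsilon)\ge c\,(\log\frac1\varepsilon)^{-1/2}$ for some $c>0$ and all
small $\varepsilon$. There is a single admissible waveform with
$\Xi(\varepsilon)\le C\,(\log\frac1\varepsilon)^{-1/2}$ for all small
$\varepsilon$.
\end{enumerate}
\end{theorem}

In the proofs we write $\mu=\mu(S)$ and take $\Omega$ to be large. The letters
$c$ and $C$ denote positive constants that may change from line to line. They
depend on $S,\theta,\delta$, but not on $n$, $\Omega$ or $\eta$.

\section{Proof of Theorem 3.2, part {\it 1}}\label{sec:part1}

We shall reduce the measurement of $\eta$ to the sampling of multiband
functions. The following lemma is a standard fact on periodic nonuniform
sampling, see, for example, \cite{FB96,LS97}.

\begin{lemma}\label{lem:sampling}
Let $M,p\in\N$ and $X=\{\frac j{4M}:\ 0\le j<p\}+p\Z$. There is $c_{M,p}>0$
such that
$$
\sum_{x\in X}|\varphi(x)|^2\ge c_{M,p}\|\varphi\|^2
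$$
whenever the spectrum of $\varphi\in L^2(\R)$ is covered by at most $p$ of the
intervals $[\frac\nu p,\frac{\nu+1}p]$ with $\nu\in\Z$, $|\nu|\le Mp$.
\end{lemma}

\begin{proof}
By the Poisson summation formula,
$$
\sum_{m\in\Z}\Big|\varphi\Big(\frac j{4M}+pm\Big)\Big|^2
=\frac1p\int_0^{1/p}\Big|\sum_\nu\widehat\varphi\Big(\xi+\frac\nu p\Big)
z_\nu^{\,j}\Big|^2d\xi,\qquad z_\nu=e^{2\pi i\nu/(4Mp)} .
$$
The $z_\nu$ with $|\nu|\le Mp$ are distinct, so any $p$ columns of the
Vandermonde matrix $(z_\nu^{\,j})_{0\le j<p}$ are linearly independent. There
are only finitely many choices of columns, and the claim follows by summing
over $j$.
\end{proof}

We now describe the waveforms, in a form that will be used again in
Section~\ref{sec:part2}. They depend on integers $q\ge1$ and $R\ge0$, on
distinct numbers $\lambda_1,\dots,\lambda_n\in[0,n)$, and on a cutoff
$\Omega_1\ge1$. Let $h=\alpha/q$, and let $m_0$ be the least integer with
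$e^{h(m_0-q)}\ge2\Omega_1$. With $\nu_{j,m}=e^{h(m+\lambda_j/n)}$ we set
\begin{equation}\label{eq:waveform}
f_j(t)=\frac2{\sqrt n}\sum_{m\le m_0}e^{mh/2}\,e^{2\pi iRm\lambda_j}\,
\nu_{j,m}^{1/2}\cos(2\pi\nu_{j,m}t),\qquad j=1,\dots,n .
\end{equation}
The sum converges absolutely, and in logarithmic frequency it reads
$$
F_j^\pm=\frac1{\sqrt n}\sum_{m\le m_0}e^{mh/2}\,e^{2\pi iRm\lambda_j}\,
\delta_{h(m+\lambda_j/n)} .
$$

For $\eta\in L^2(S)$ and $s\in[0,h)$, define $g=(g_0,\dots,g_{q-1})$ by
$$
g_l(\omega)=e^{lh/2}\,k_\eta(lh+s,\omega).
$$
The dependence on $s$ is suppressed in the notation. The integrals
$\int_0^h\|g\|^2ds$ and $\int_0^h\int_{-\Omega}^\Omega|g|^2d\omega\,ds$ are
comparable to $\|\eta\|^2$ and $\|\eta\|_\Omega^2$, respectively. Every
$u\in\R$ is uniquely of the form $u=h(m+\lambda_j/n)-s$ with $m\in\Z$ and
$s\in[0,h)$, and (\ref{eq:io}) gives
$$
|Y_j^\sigma(u)|^2=\frac{e^{mh}}n\,
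\Big|\sum_{0\le l<q,\ m+l\le m_0}e^{2\pi iRl\lambda_j}g_l(\sigma e^u)\Big|^2 .
$$

To combine the $n$ echoes, put $X=\{\lambda_1,\dots,\lambda_n\}+n\Z$ and
$$
\omega_s(x)=e^{hx/n-s},\qquad
G(x)=\sum_{l=0}^{q-1}e^{2\pi iRlx}\,g_l\big(\sigma\omega_s(x)\big).
$$
For $x=mn+\lambda_j$ we have $e^u=\omega_s(x)$, and $e^{mh}/n$ is comparable
to $\omega_s'(x)=h\,\omega_s(x)/n$. The restriction $m+l\le m_0$ is void if
$\omega_s(x)\le2\Omega_1$, and the sum is empty unless
$\omega_s(x)\le C\Omega_1$. Hence
\begin{align}
\|\Phi\eta\|^2&\ge c\sum_\sigma\int_0^h
\sum_{x\in X,\ \omega_s(x)\le2\Omega_1}\omega_s'(x)\,|G(x)|^2\,ds,
\label{eq:echolower}\\
\|\Phi\eta\|^2&\le C\sum_\sigma\int_0^h
\sum_{x\in X,\ \omega_s(x)\le C\Omega_1}\omega_s'(x)\,
\big|g\big(\sigma\omega_s(x)\big)\big|^2\,ds,
\label{eq:echoupper}
\end{align}
with constants that depend only on $\alpha$ and $q$.

\medskip
\noindent{\it Proof of Theorem~\ref{thm:main}, part 1.}

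Since $S$ is a Jordan domain, there are $q\in\N$ and finite unions of closed
intervals $E_0,\dots,E_{q-1}\subseteq[-\beta,\beta]$ with
$$
S\subseteq\bigcup_{l=0}^{q-1}[lh,(l+1)h]\times E_l,\qquad
h\sum_{l}|E_l|\le\Big(1+\frac\delta4\Big)\mu .
$$
For almost every $s$, the spectrum of $g_l$ lies in $-E_l$. Let $N_0$ be the
total number of intervals in the sets $E_l$. Fix integers $p\ge24N_0/\delta$
and $R>2h\beta/\mu+2$, and put $M=qR$.

Adding zero waveforms does not change a condition number. We may therefore
replace $n$ by the largest multiple of $p$ that does not exceed
$(1+\delta)\mu\Omega$, so that $n\ge(1+\delta/2)\mu\Omega$. Let
$\lambda_1,\dots,\lambda_n$ be the points in $[0,n)$ of the set $X$ from
Lemma~\ref{lem:sampling}. Then the two definitions of $X$ agree. We use the
waveforms (\ref{eq:waveform}) with $\Omega_1=\Omega$.

Error terms will be controlled by
$$
g^*(\omega)=\sup_{v\in\R}\frac{|g(\omega+v)|+|g'(\omega+v)|}{1+|v|}.
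$$
The Sobolev inequality on unit intervals shows that $g^*(\omega)^2$ is at most
a constant times
$\int(1+|v|)^{-2}(|g|^2+|g'|^2+|g''|^2)(\omega+v)\,dv$. As $g$ has spectrum in
$[-\beta,\beta]$, we obtain $\|g^*\|\le C\|g\|$.

In the range of summation of (\ref{eq:echoupper}) we have $\omega_s'\le C$,
and so
$$
\omega_s'(x)\,\big|g(\sigma\omega_s(x))\big|^2\le
C\int_x^{x+1}g^*(\sigma\omega_s(y))^2\,\omega_s'(y)\,dy .
$$
The intervals $[x,x+1]$, $x\in X$, have bounded overlap. Thus
$\|\Phi\eta\|\le C\|\eta\|$ on $L^2(S)$.

For the lower bound, fix $s$, $\sigma$, and $y\in\R$ with
$\omega_s(y)\le\Omega$. Put $\tau=\omega_s'(y)\le h\Omega/n$. Linearizing
$\omega_s$ at $y$ turns $G$ into
$$
G_y(x)=\sum_{l=0}^{q-1}e^{2\pi iRlx}\,
g_l\big(\sigma\omega_s(y)+\sigma\tau(x-y)\big).
$$
Choose $\psi\in\Sc(\R)$ with $\psi(0)=1$ and spectrum in $[-1/p,1/p]$. Let
$\varphi_l$ be the product of $\psi(\cdot-y)$ and the $l$-th term of $G_y$.
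Its spectrum lies in $Rl-\sigma\tau E_l+[-1/p,1/p]$. By the choice of $R$,
these sets are pairwise disjoint and contained in $[-M,M]$. Moreover,
$$
\tau\sum_l|E_l|\le\frac{1+\delta/4}{1+\delta/2}\le1-\frac\delta6 .
$$
Their union is therefore covered by at most $p(1-\delta/6)+4N_0\le p$ of the
intervals in Lemma~\ref{lem:sampling}. This holds however small $\tau$ is.
Using $|\varphi_l(y)|^2\le2M\|\varphi_l\|^2$, the orthogonality of the
$\varphi_l$, and Lemma~\ref{lem:sampling}, we get
\begin{equation}\label{eq:local}
\big|g(\sigma\omega_s(y))\big|^2\le2M\Big\|\sum_l\varphi_l\Big\|^2
\le C\sum_{x\in X}|\psi(x-y)|^2\,|G_y(x)|^2 .
\end{equation}

Let $r=n^{1/4}$. If $|x-y|\le r$, then
$$
|\omega_s(x)-\omega_s(y)-\tau(x-y)|\le C\,\Omega\,r^2n^{-2}\le Cr^2n^{-1},
$$
and both $\omega_s(x)$ and its linearization lie within $Cr$ of
$\omega_s(y)$. Hence
$|G(x)-G_y(x)|\le Cr^3n^{-1}g^*(\sigma\omega_s(y))$. For $|x-y|>r$ we use
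$|G_y(x)|\le C(1+|x-y|)\,g^*(\sigma\omega_s(y))$ and the decay of $\psi$. Now
(\ref{eq:local}) yields
$$
\big|g(\sigma\omega_s(y))\big|^2\le
C\sum_{x\in X,\ |x-y|\le r}|\psi(x-y)|^2|G(x)|^2
+Cn^{-1/4}\,g^*(\sigma\omega_s(y))^2 .
$$
We multiply by $\omega_s'(y)$ and integrate over
$\{y:\omega_s(y)\le\Omega\}$. For $|x-y|\le r$ and large $n$ we have
$\omega_s(x)\le2\Omega$ and $\omega_s'(y)\le2\omega_s'(x)$. Therefore
$$
\int_0^\Omega|g(\sigma\omega)|^2d\omega\le
C\sum_{x\in X,\ \omega_s(x)\le2\Omega}\omega_s'(x)|G(x)|^2+Cn^{-1/4}\|g\|^2 .
$$
Summing over $\sigma$, integrating in $s$ and applying (\ref{eq:echolower})
gives
$$
\|\eta\|_\Omega^2\le C\|\Phi\eta\|^2+Cn^{-1/4}\|\eta\|^2 .
$$
For $\eta\in\Kc_\Omega$ and large $\Omega$, the last term is absorbed by the
left hand side, and $\|\Phi\eta\|\ge c\|\eta\|$ follows. \hfill$\square$

\section{Proof of Theorem 3.2, part {\it 2}}\label{sec:part2}

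Fix an admissible family $\bm f$ of $n$ waveforms and $B>0$ with
$\|\Phi\|\le B$. For the lower bound we have to find $\eta\in\Kc_\Omega$ whose
echoes are exponentially small. We shall choose a frequency window $W$ and a
class of spreading functions for which $k_\eta(a,\cdot)$ is negligible off
$W$. On $W$ the echoes live on intervals of total length
$n\int_Wd\omega/|\omega|$ in logarithmic frequency. If the class is larger
than this, then the echoes can be made to cancel on $W$.

We need three lemmas. Lemma~\ref{lem:count} is the dimension count. It takes
the place of the lemma on bi-infinite matrices with a slanted diagonal in
\cite{KP06,Pfa08}, and it is proved in the appendix.
Lemma~\ref{lem:window} applies it to the echoes, and Lemma~\ref{lem:spline}
provides the delay profiles.

\begin{lemma}\label{lem:count}
Let $I_1,\dots,I_N$ and $U_1,\dots,U_K$ be compact intervals with
$\sum_i|I_i|>\sum_k|U_k|$, and let
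$T:\bigoplus_iC_c^\infty(I_i^\circ)\to\bigoplus_kC^\infty(U_k)$ be linear.
Suppose that there are positive constants $C_0,C_1,C_2,\dots$ with
$$
\|(T\phi)^{(s)}\|\le C_0\|\phi^{(s)}\|+C_s\sum_{r<s}\|\phi^{(r)}\|
$$
for all $\phi$ and all integers $s\ge1$. Then
$\inf_{\phi\ne0}\|T\phi\|/\|\phi\|=0$.
\end{lemma}

\begin{lemma}\label{lem:window}
Let $I_l\times J_l$ be finitely many disjoint closed rectangles in $S^\circ$,
and let $\Pc_l\subset L^2(J_l)$ be subspaces of finite dimension $d_l$. Let
$W\subset\R\setminus\{0\}$ be a finite union of compact intervals and let
$\varepsilon>0$. Assume that
\begin{gather}
|\widehat p(\omega)|\le\frac{\varepsilon\,\|p\|}{1+|\omega|}
\qquad(p\in\Pc_l,\ \omega\notin W),\label{eq:leak}\\
\sum_l|I_l|\,d_l>n\int_W\frac{d\omega}{|\omega|}.\label{eq:excess}
\end{gather}
Then there is $\eta\in\sum_lC_c^\infty(I_l^\circ)\otimes\Pc_l$ with
$$
\|\eta\|=1,\qquad\|\Phi\eta\|\le CB\varepsilon\Big(\sum_ld_l\Big)^{1/2},
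$$
where $C$ depends only on the rectangles.
\end{lemma}

\begin{proof}
For $\phi\in C_c^\infty(I_l^\circ)$ define the smooth functions
$$
\Psi_j^\sigma\phi(u)=\int\phi(a)F_j^\sigma(u+a)\,da .
$$
They satisfy $(\Psi_j^\sigma\phi)'=-\Psi_j^\sigma(\phi')$. By (\ref{eq:io}),
the echoes of $\phi\otimes p$ are
\begin{equation}\label{eq:product}
Y_j^\sigma(u)=\widehat p(\sigma e^u)\,\Psi_j^\sigma\phi(u).
\end{equation}
This holds for $p\in C_c^\infty(J_l^\circ)$, and then for all $p\in L^2(J_l)$
by continuity.

Choose $p_0\in C_c^\infty(J_l^\circ)$ with $|\widehat{p_0}|\ge1$ on $[0,1]$.
Applying $\|\Phi\|\le B$ with $p(b)=e^{2\pi imb}p_0(b)$ gives
\begin{equation}\label{eq:unit}
\sum_{j,\sigma}\int_{\{u:\ \sigma e^u\in[m,m+1]\}}
|\Psi_j^\sigma\phi(u)|^2\,du\le CB^2\|\phi\|^2,\qquad m\in\Z .
\end{equation}

Let $(p_{l,i})_{i\le d_l}$ be an orthonormal basis of $\Pc_l$. To a tuple
$\phi=(\phi_{l,i})$ with $\phi_{l,i}\in C_c^\infty(I_l^\circ)$ we associate
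$\eta=\sum\phi_{l,i}\otimes p_{l,i}$, so that $\|\eta\|=\|\phi\|$. By
(\ref{eq:leak}), (\ref{eq:product}) and (\ref{eq:unit}), the part of
$\Phi\eta$ at frequencies outside $W$ has norm at most
$$
CB\varepsilon\sum_{l,i}\|\phi_{l,i}\|
\le CB\varepsilon\Big(\sum_ld_l\Big)^{1/2}\|\eta\| .
$$

Let $T\phi$ be the remaining part, that is, the restrictions of the echoes
$Y_j^\sigma$ of $\eta$ to $\{u:\sigma e^u\in W\}$. These sets consist of
intervals whose total length, over all $j$ and $\sigma$, is the right hand
side of (\ref{eq:excess}). Differentiate (\ref{eq:product}) $s$ times. The
terms in which no derivative falls on $\widehat p(\sigma e^u)$ add up to
$(-1)^sT(\phi^{(s)})$, of norm at most $B\|\phi^{(s)}\|$. By (\ref{eq:unit}),
the other terms have norm at most $C_s\sum_{r<s}\|\phi^{(r)}\|$, with $C_s$
independent of $\phi$. Lemma~\ref{lem:count} now provides $\phi$ with
$\|\phi\|=1$ and $\|T\phi\|\le B\varepsilon$.
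\end{proof}

\begin{lemma}\label{lem:spline}
Let $J$ be a compact interval of length $L$, let $0<\gamma\le\frac12$, and put
$\ell=(1-\gamma)L$. For every integer $D\ge2$ and every finite set
$Z\subset\ell^{-1}\Z$ there is a subspace $\Pc\subset L^2(J)$ of dimension
$\#Z$ such that all $p\in\Pc$ satisfy
\begin{align}
|\widehat p(\omega)|&\le C\,(\#Z)^{1/2}
\Big(\frac D{\gamma L\operatorname{dist}(\omega,Z)}\Big)^{D}\|p\|,
\label{eq:tail}\\
\|p'\|&\le C\Big(\sqrt D+\max_{\xi\in Z}|\xi|\Big)\|p\| .\label{eq:deriv}
\end{align}
The constant $C$ depends only on $L$ and $\gamma$.
\end{lemma}

\begin{proof}
Let $v$ be the $D$-fold convolution power of the uniform probability density
on a centered interval of length $\gamma L/(2D)$. Then
$$
|\widehat v(\xi)|\le\Big(\frac D{\gamma L|\xi|}\Big)^D,\qquad
\|v\|_\infty\le\|\widehat v\|_{L^1}\le C\sqrt D .
$$
Let $w$ be the convolution of $v$ with the indicator function of the interval
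of length $(1-\gamma/2)L$ concentric with $J$. Then $0\le w\le1$, the support
of $w$ lies in $J$, and $w=1$ on an interval of length $\ell$. Also,
$|\widehat w|\le L|\widehat v|$ and $\|w'\|_\infty\le\|v\|_\infty$.

Let $\Pc$ consist of the functions
$p(b)=w(b)\sum_{\xi\in Z}c_\xi e^{2\pi i\xi b}$. The sum has period $\ell$, so
$\|p\|^2\ge\ell\sum|c_\xi|^2$. Estimate (\ref{eq:tail}) follows from
$\widehat p(\omega)=\sum c_\xi\widehat w(\omega-\xi)$. Estimate
(\ref{eq:deriv}) follows from the product rule, since $J$ is covered by two
periods.
\end{proof}

\noindent{\it Proof of Theorem~\ref{thm:main}, part 2.}

{\it Step 1: a window at the top of the band.} We first show that
$\kappa(n,\Omega)\ge e^{c\Omega}$. Choose $\gamma\in(0,\frac12)$ with
$(1-\gamma)^3(1-2\gamma)>1-\delta$, and choose disjoint closed rectangles
$I_l\times J_l\subset S^\circ$ of total area at least $(1-\gamma)\mu$. Set
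$W=[(1-\gamma)\Omega,\Omega]$. Let $\Pc_l$ be given by Lemma~\ref{lem:spline}
with $J=J_l$, $\ell=(1-\gamma)|J_l|$, and
$$
D=\big\lfloor\tfrac12\gamma^3|J_l|\,\Omega\big\rfloor,\qquad
Z=\ell^{-1}\Z\cap\big[(1-\gamma+\gamma^2)\Omega,\ (1-\gamma^2)\Omega\big].
$$
For $\omega\notin W$ we have $\operatorname{dist}(\omega,Z)\ge\gamma^2\Omega$
and $1+|\omega|\le C\operatorname{dist}(\omega,Z)$. The base of the power in
(\ref{eq:tail}) is then at most $\frac12$, and (\ref{eq:leak}) holds with
$\varepsilon=e^{-c\Omega}$. Furthermore,
$$
\sum_l|I_l|\,d_l\ge(1-\gamma)^2(1-2\gamma)\,\gamma\mu\Omega-C,\qquad
n\int_W\frac{d\omega}\omega\le\frac{(1-\delta)\,\gamma\mu\Omega}{1-\gamma},
$$
so (\ref{eq:excess}) holds as well. Since $\sum d_l\le C\Omega$,
Lemma~\ref{lem:window} gives $\eta$ with $\|\eta\|=1$ and
$\|\Phi\eta\|\le Be^{-c\Omega}$. By (\ref{eq:leak}), the part of $k_\eta$ with
$|\omega|>\Omega$ has norm at most $C\varepsilon$. Hence
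$\eta\in\Kc_\Omega$, and any $A$ in Definition~\ref{def:kappa} satisfies
$B/A\ge e^{c\Omega}$.

{\it Step 2: a window over many scales.} Fix one closed rectangle
$I\times J\subset S^\circ$. Let $c_1,c_2\in(0,\frac12)$ be constants to be
chosen, and set
$$
\varrho=\frac{c_2\Omega}n,\qquad
W=\{\omega:\ e^{-\varrho}\Omega\le|\omega|\le e^\varrho\Omega\}.
$$
Apply Lemma~\ref{lem:spline} with $\gamma=\frac12$, $\ell=|J|/2$, and
$$
D=\lceil\varrho\Omega\rceil\le2c_2\Omega^2,\qquad
Z=\ell^{-1}\Z\cap[0,c_1\Omega].
$$
Within the resulting space, let $\Pc$ consist of those $p$ for which
$\widehat p$ vanishes at $0$ to order at least
$m=\lceil c_1\ell\Omega/2\rceil$. Then $\dim\Pc\ge c_1\ell\Omega/3$, while
$n\int_Wd\omega/|\omega|=4c_2\Omega$.

By (\ref{eq:deriv}), $\|p'\|\le C(\sqrt{c_2}+c_1)\Omega\|p\|$. We choose first
$c_1$ and then $c_2$ so small that (\ref{eq:excess}) holds and
\begin{equation}\label{eq:bandlimit}
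\|\partial_b\eta\|\le2\pi\sqrt{1-\theta^2}\;\Omega\,\|\eta\|,
\qquad\eta\in L^2(I)\otimes\Pc .
\end{equation}
By Plancherel's theorem, (\ref{eq:bandlimit}) implies
$L^2(I)\otimes\Pc\subseteq\Kc_\Omega$.

Suppose that $\varrho\ge\varrho_0$, where $\varrho_0$ is a sufficiently large
constant. If $|\omega|>e^\varrho\Omega$, then the base of the power in
(\ref{eq:tail}) is at most
$$
\frac{4D}{|J|\,|\omega|}\le\frac{8\varrho e^{-\varrho}}{|J|}\le\frac12 ,
$$
so that $|\widehat p(\omega)|\le C\sqrt\Omega\,D\,2^{-D}|\omega|^{-1}\|p\|$.
If $|\omega|<e^{-\varrho}\Omega$, then Taylor's formula gives
$$
|\widehat p(\omega)|\le\frac{(2\pi\beta|\omega|)^m}{m!}\,|J|^{1/2}\|p\|
\le(Ce^{-\varrho})^m\|p\|\le e^{-\varrho m/2}\|p\| .
$$
Thus (\ref{eq:leak}) holds with $\varepsilon=e^{-c\varrho\Omega}$.
Lemma~\ref{lem:window} yields $\eta\in\Kc_\Omega$ with
\begin{equation}\label{eq:invisible}
\|\eta\|=1,\qquad\|\partial_b\eta\|\le2\pi\Omega,\qquad
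\|\Phi\eta\|\le Be^{-c\Omega^2/n}.
\end{equation}
If instead $\varrho<\varrho_0$, then $\Omega^2/n\le C\Omega$ and Step~1
applies. In both cases $\kappa(n,\Omega)\ge e^{c\Omega^2/n}$.

{\it Step 3: the upper bound.} Let $1\le\Omega_1\le\Omega$. We use the
waveforms (\ref{eq:waveform}) with $q=1$, $R=0$ and $\lambda_j=j-1$. Then
$h=\alpha$, $X=\Z$ and $g=k_\eta(s,\cdot)$. Since
$\|g\|_\infty^2\le2\beta\|g\|^2$, estimate (\ref{eq:echoupper}) gives
$\|\Phi\|\le C\sqrt{\Omega_1}$.

Put $D=\lceil8\pi e\beta\Omega\rceil$, and let $\xi_0>\dots>\xi_{D-1}$ be the
$D$ largest of the numbers $\omega_s(x)$, $x\in\Z$, that do not exceed
$\Omega_1$. They form a geometric progression with ratio $e^{-\alpha/n}$, so
$$
\xi_i\ge\Omega_1e^{-\alpha D/n},\qquad
|\xi_i-\xi_{i'}|\ge\frac\alpha n\,\Omega_1e^{-\alpha D/n}\,|i-i'| .
$$
On $[-\Omega,\Omega]$, the moduli of the fundamental Lagrange polynomials for
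these nodes therefore add up to at most
$$
\Big(\frac{2n\Omega e^{\alpha D/n}}{\alpha\Omega_1}\Big)^{D-1}
\sum_{i=0}^{D-1}\frac1{i!\,(D-1-i)!}
\le\Big(\frac\Omega{\Omega_1}\Big)^De^{\alpha D^2/n+4n/\alpha}
\le\Big(\frac\Omega{\Omega_1}\Big)^De^{C\Omega^2/n}.
$$
Here we used $n\le\mu\Omega$. By the Hermite--Genocchi formula, $g$ differs on
$[-\Omega,\Omega]$ from its interpolating polynomial by at most
$$
\frac{(2\Omega)^D}{D!}\|g^{(D)}\|_\infty
\le\frac{(4\pi\beta\Omega)^D}{D!}\sqrt{2\beta}\,\|g\|
\le2^{-D}\sqrt{2\beta}\,\|g\| .
$$
The value $|g(\xi_i)|^2$ enters (\ref{eq:echolower}) with weight
$\alpha\xi_i/n\ge e^{-C\Omega^2/n}$. Integrating in $s$, we obtain
\begin{equation}\label{eq:extrapolation}
\|\eta\|_\Omega\le\Big(\frac\Omega{\Omega_1}\Big)^De^{C\Omega^2/n}\|\Phi\eta\|
+C\sqrt\Omega\;2^{-D}\|\eta\|,\qquad\eta\in L^2(S).
\end{equation}
Take $\Omega_1=\Omega$. For $\eta\in\Kc_\Omega$ the last term can be absorbed,
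and $\kappa(n,\Omega)\le e^{C\Omega^2/n}$ follows. \hfill$\square$

\section{Proof of Theorem 3.3}\label{sec:fixed}

{\it Part 1.} Choose $\chi\in C_c^\infty(\R)$, $\chi\ne0$, and define $f$ by
$\widehat f=0$ on $(-\infty,0]$ and
$$
F^+(u)=\sum_{m\ge1}e^{-m^3}\chi(u+m^2).
$$
The $r$-th derivative of the $m$-th term of $\widehat f$ is bounded by
$C_re^{(r+1)m^2-m^3}$. Hence $\widehat f\in C_c^\infty(\R)$ and $f\in\Sc(\R)$.

Let $\eta\ne0$ be compactly supported, and suppose that $H_\eta f=0$. The
expansion $k_\eta(a,\omega)=\sum_{j\ge0}k_j(a)\omega^j$ converges in $L^2(da)$
for every $\omega$. Let $j$ be the least index with $k_j\ne0$. For fixed
$v\in\R$ and large $m$, only one term of $F^+$ contributes to (\ref{eq:io}) at
$u=v-m^2$, so that
$$
0=Y^+(v-m^2)=e^{-m^3}\int k_\eta\big(a,e^{v-m^2}\big)\,\chi(v+a)\,da .
$$
Multiplying by $e^{m^3+j(m^2-v)}$ and letting $m\to\infty$ gives
$\int k_j(a)\chi(v+a)\,da=0$ for all $v$. This is impossible, because the
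Fourier transforms of $k_j$ and $\chi$ are nonzero entire functions.

{\it Part 2.} Fix an admissible family of $n$ waveforms. Constants may now
depend on the family. For all large $\Omega$ we have $\varrho\ge\varrho_0$ in
Step~2 of Section~\ref{sec:part2}, so there is $\eta$ as in
(\ref{eq:invisible}). Take $\Omega=C(\log\frac1\varepsilon)^{1/2}$ with $C$
large. Then $\eta/(2\pi\Omega)$ shows that
$\Xi(\varepsilon)\ge1/(2\pi\Omega)$.

For the reverse estimate we use the waveform from Step~3 with $n=1$ and
$\Omega_1=1$, which does not depend on $\Omega$. If
$\|\partial_b\eta\|\le1$, then $\|\eta\|\le\|\eta\|_\Omega+1/(2\pi\Omega)$.
Since $\Omega^D\le e^{C\Omega^2}$, estimate (\ref{eq:extrapolation}) gives
$$
\|\eta\|\le e^{C\Omega^2}\|\Phi\eta\|+\Omega^{-1}
$$
for all large $\Omega$. It remains to take
$\Omega=c(\log\frac1\varepsilon)^{1/2}$ with $c$ small. \hfill$\square$

\section{Appendix}

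{\it Proof of Lemma~\ref{lem:count}.}

The proof compares Kolmogorov widths of Sobolev balls of high order, compare
\cite{Pin85}. Choose $\gamma\in(0,\frac12)$ with
$$
(1-\gamma)\sum_i|I_i|>(1+\gamma)\sum_k|U_k| .
$$
Let $\chi_i\in C_c^\infty(I_i^\circ)$ take values in $[0,1]$ and equal $1$ on
an interval of length $\ell_i=(1-\gamma)|I_i|$. For $\Lambda>0$, let
$V_\Lambda$ be the space of tuples $\phi=(\chi_iq_i)_i$, where $q_i$ is a
trigonometric polynomial of period $\ell_i$ with frequencies in
$[-\Lambda,\Lambda]$. Then
$$
\dim V_\Lambda=2\Lambda(1-\gamma)\sum_i|I_i|+O(1).
$$

The interval $I_i$ is covered by two periods of $q_i$, so
$\|q_i^{(r)}\|_{L^2(I_i)}\le\sqrt2\,(2\pi\Lambda)^r\|\chi_iq_i\|$ for all $r$.
By the Leibniz rule,
$$
\|\phi^{(r)}\|\le\big(\sqrt2\,(2\pi\Lambda)^r+O_r(\Lambda^{r-1})\big)\|\phi\|,
\qquad\phi\in V_\Lambda .
$$
Fix $s\ge1$. For large $\Lambda$, the hypothesis on $T$ gives
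\begin{equation}\label{eq:bernstein}
\|(T\phi)^{(s)}\|\le2C_0(2\pi\Lambda)^s\|\phi\|,\qquad\phi\in V_\Lambda .
\end{equation}

On each component $y_k$ of $T\phi$ we impose two kinds of linear conditions.
First, $y_k$ and its derivatives of order less than $s$ vanish at both
endpoints of $U_k$. Second, the Fourier coefficients of $y_k$ on $U_k$ vanish
at all frequencies in $|U_k|^{-1}\Z$ of modulus at most $(1+\gamma)\Lambda$.
These are $2\Lambda(1+\gamma)\sum_k|U_k|+O_s(1)$ conditions. For large
$\Lambda$ this is less than $\dim V_\Lambda$, so some $\phi\ne0$ in
$V_\Lambda$ satisfies all of them.

For this $\phi$, integration by parts and Parseval's identity yield
$$
\|(T\phi)^{(s)}\|\ge\big(2\pi(1+\gamma)\Lambda\big)^s\|T\phi\| .
$$
Together with (\ref{eq:bernstein}), this shows
$\|T\phi\|\le2C_0(1+\gamma)^{-s}\|\phi\|$. Since $C_0$ does not depend on $s$,
letting $s\to\infty$ completes the proof. \hfill$\square$

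\end{document}
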